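\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=1in]{geometry}

\def\e{\varepsilon}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}
\newtheorem{lmm}{Lemma}
\newtheorem{pro}{Proposition}
\newtheorem{rmk}{Remark}
\newtheorem{definition}{Definition}

\begin{document}

\title[The 2D $p$-Euler equations]{Well-posedness, blowup and nonuniqueness for the 2D $p$-Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine in this work the range of $p$ for which the 2D $p$-Euler equations of Li and Liu are well-posed. In these equations the transported vorticity is the $p$-Laplacian of the streamfunction. We show that Yudovich's theorem holds if and only if $p\le 2$. If $1<p<2$, every bounded vorticity yields a unique global solution, which is classical when the initial vorticity is $C^1$. The proof rests on a log-Lipschitz gradient estimate for the planar $p$-Poisson equation. If $p>2$, global weak solutions still exist, but an open set of smooth data blows up in finite time. Moreover, uniqueness fails without any external force: for each $\beta<p-2$, there is a nonnegative radial vorticity of class $C^\beta$ from which uncountably many energy conserving solutions with bounded vorticity start.
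\end{abstract}

\maketitle

\section{Introduction}

Least action principles link optimal transport to the motion of ideal fluids. The Wasserstein distances are minimal values of a kinetic action \cite{bb00}, and the incompressible Euler equations describe the geodesics of the quadratic action among volume-preserving maps \cite{arnold66}. In \cite{lps16}, Liu et al. combined the two points of view to study geodesics between shapes. In \cite{ll18}, Li and Liu imposed incompressibility on the action of the Wasserstein-$p$ distance, $1<p<\infty$, and obtained the $p$-Euler equations
\begin{gather}\label{eq:pEuler}
\left\{
\begin{split}
&\partial_t v_p+v\cdot\nabla v_p=-\nabla\pi,\\
&v_p=|v|^{p-2}v,\\
&\nabla\cdot v=0.
\end{split}
\right.
\end{gather}
They found that the energy $H=\frac1q\int|v|^p\,dx$ is conserved, where $1/p+1/q=1$, and that in the plane $\omega=\nabla\times v_p$ satisfies
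\begin{gather}\label{eq:vort}
\left\{
\begin{split}
&\partial_t\omega+v\cdot\nabla\omega=0,\\
&-\Delta_p\psi=-\nabla\cdot(|\nabla\psi|^{p-2}\nabla\psi)=\omega,\\
&v=\nabla^{\perp}\psi=(\partial_2\psi,-\partial_1\psi).
\end{split}
\right.
\end{gather}
Weak solutions of viscous versions of \eqref{eq:pEuler} were constructed in \cite{ll18,lz22,fllx23}. The rigorous study of the inviscid equations was left open in \cite{ll18}, and we know of no result on their initial value problem for $p\ne2$.

If $p=2$, System \eqref{eq:vort} is globally well-posed for smooth data \cite{wolibner33} and for bounded vorticity \cite{yudovich63}. For other $p$ the vorticity is still transported, and one may hope for the same theory. However, the elliptic equation is nonlinear, and it is singular or degenerate at the stagnation points of the flow. Near such a point, a velocity of size $|x|^a$ has a vorticity of size $|x|^{(p-1)a-1}$. A Lipschitz velocity therefore corresponds to the vorticity $|x|^{p-2}$, which suggests that bounded vorticity is subcritical for $p<2$ and supercritical for $p>2$.

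In this paper, we show that $p=2$ is indeed the threshold, both for uniqueness and for global regularity. Global weak solutions with bounded vorticity exist for all $p>1$ (Proposition \ref{pro:exist}). For $1<p<2$, on the torus or in a smooth simply connected domain, they are unique, depend continuously on the data, and are classical if the initial vorticity is $C^1$ (Theorem \ref{thm:wp}). The main step is the estimate (Proposition \ref{pro:loglip})
\[
|v(x)-v(x')|\le C|x-x'|\log\frac{1}{|x-x'|},\qquad |x-x'|\le\frac12 .
\]
In \cite{ll17}, Lindgren and Lindqvist proved that $v\in C^\alpha_{loc}$ for every $\alpha<1$, which is not enough to define a unique flow. We reach the endpoint by a blowup argument at the critical points, in the spirit of \cite{teixeira14,ll17}, and by the hodograph method of Iwaniec and Manfredi \cite{im89}. Higher order estimates for planar $p$-harmonic functions have recently been studied in \cite{mstu26}. Uniqueness then follows by Loeper's Lagrangian method \cite{loeper06}.

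For $p>2$, we find an open set of smooth, nowhere vanishing velocities on $\T^2$ for which the smooth solution exists up to a time $T_*<\infty$ and (Theorem \ref{thm:blowup})
\[
\lim_{t\to T_*}\|v(t)\|_{C^\alpha}=\infty\quad\text{for all }\alpha>\frac1{p-1}.
\]
The flow creates a stagnation point at a place where the vorticity is not zero. The exponent is sharp, since the $C^{1/(p-1)}$ norm stays bounded by the theorem of Ara\'ujo et al. \cite{atu17}.

For $p>2$ we also disprove uniqueness (Theorem \ref{thm:nonunique}). Given $\beta<p-2$, we construct on a disc a steady radial vortex with
\[
\omega_0\ge0,\qquad \omega_0\in C^\beta,
\]
which is the initial value of uncountably many solutions with bounded vorticity. Thus, for large $p$, the initial vorticity may have as many derivatives as we wish.

For $p=2$, nonuniqueness requires unbounded vorticity. It was proved with a force by Vishik \cite{vishik18}, and very recently without force by Choi \cite{choi26}, Coiculescu \cite{coiculescu26}, Hou et al. \cite{hqsz26}, and in \cite{ps26}. The unforced constructions use a cascade, in which each of infinitely many unstable vortices sets off a larger one. We use this idea too. Our construction is closest to \cite{coiculescu26}, where the instability is relayed through nested nonnegative rings whose growth rates differ by a factor close to one. Those works superpose the fields of widely separated vortices by the linear Biot-Savart law. Here there is no superposition, and the ellipticity is lost wherever the flow is slow. We therefore keep neighboring rings close together and decouple them by a symmetry of high order. The rings are smoothed Rayleigh layers (compare \cite{cfms24}). The rings that have already broken up are held back by the sign of the vorticity, as in \cite{marchioro94,cd19}.

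The paper proceeds as follows. In Section \ref{sec:weak}, we define weak solutions and construct them. In Section \ref{sec:wp}, we estimate the velocity and prove well-posedness for $1<p<2$. In Section \ref{sec:blowup}, we prove blowup for $p>2$. In Section \ref{sec:nonunique}, we construct the steady vortex and prove nonuniqueness.

\section{Weak solutions with bounded vorticity}\label{sec:weak}

In this section, $p>1$ is arbitrary, and $\Omega$ is either $\T^2$, where $\T=\R/2\pi\mathbb{Z}$, or a bounded simply connected planar domain with smooth boundary.

\subsection{The velocity of a bounded vorticity}

Let $A(\xi)=|\xi|^{p-2}\xi$. We recall from \cite[Lemma 2]{ll18} that
\begin{gather}\label{eq:mono}
(A(\xi)-A(\eta))\cdot(\xi-\eta)\ge c(|\xi|+|\eta|)^{p-2}|\xi-\eta|^2 .
\end{gather}
Let $\omega\in L^\infty(\Omega)$. In a bounded domain, we solve $-\Delta_p\psi=\omega$ in $W_0^{1,p}$ and put $v=\nabla^\perp\psi$ and $M=0$. On $\T^2$, $\omega$ has mean zero, and the conserved momentum $M=\int v_p\,dx$ is part of the data. Then $v$ is the unique minimizer of $\int(\frac1p|v|^p-\omega\psi)\,dx-M\cdot\bar u$ among the fields $v=\bar u+\nabla^\perp\psi$, $\bar u\in\R^2$. In both cases we write $v=v[\omega]$. For two such velocities, with $v_1-v_2=\bar u+\nabla^\perp\varphi$ ($\bar u=0$ in a bounded domain), we have
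\begin{gather}\label{eq:diff}
\int(A(v_1)-A(v_2))\cdot(v_1-v_2)\,dx=\int(\omega_1-\omega_2)\varphi\,dx+(M_1-M_2)\cdot\bar u .
\end{gather}

Locally, the streamfunction solves an equation
\begin{gather}\label{eq:local}
\dv(\Lambda|\nabla u|^{p-2}\nabla u)=f\quad\text{in }B_2,
\end{gather}
with $\Lambda$ positive and Lipschitz and $f$ bounded. In the interior, $\Lambda=1$. Near the boundary, we take a conformal map $F$ defined on a half disc, and extend $u=\psi\circ F$ oddly and $\Lambda=|F'|^{2-p}$ evenly. By \cite{dib83,tolksdorf84,lieberman88}, for some $\alpha>0$ the norm $\|\nabla u\|_{C^\alpha(B_1)}$ is bounded in terms of $\|\nabla u\|_{L^p(B_2)}$, $\|f\|_\infty$ and the bounds on $\Lambda$. We call this the $C^{1,\alpha}$ estimate. It bounds $\|v[\omega]\|_{C^\alpha(\overline\Omega)}$ in terms of $\|\omega\|_\infty$ and $M$. Since the elliptic problem has a unique solution, it follows that
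\begin{gather}\label{eq:cont}
\omega_k\overset{*}{\rightharpoonup}\omega\text{ in }L^\infty,\quad M_k\to M\quad\Longrightarrow\quad v[\omega_k]\to v[\omega]\text{ uniformly}.
\end{gather}

\subsection{Existence of global weak solutions}

\begin{definition}\label{def:yud}
A Yudovich solution is a weak-$*$ continuous map $\omega:[0,\infty)\to L^\infty(\Omega)$ such that, with $v(t)=v[\omega(t)]$ and $M$ fixed,
\[
\frac{d}{dt}\int_\Omega\omega\varphi\,dx=\int_\Omega\omega\,v\cdot\nabla\varphi\,dx,\qquad\forall\varphi\in C^1(\overline\Omega).
\]
\end{definition}

By \eqref{eq:cont}, $v$ is continuous in space and time. Inner variations of the elliptic problem give $v\cdot\nabla v_p=\nabla(|v|^p/q)+\omega(-v_2,v_1)$ in distributions. Hence a Yudovich solution is a weak solution of \eqref{eq:pEuler}.

\begin{pro}\label{pro:exist}
(i). Every bounded $\omega_0$ is the initial value of a Yudovich solution with $\|\omega(t)\|_\infty\le\|\omega_0\|_\infty$. On a disc, it can be chosen to keep the rotational symmetries of $\omega_0$.

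(ii). Given countably many bounded functions $f_j$, this solution can be constructed together with weak solutions $f_j(t)$ of $\partial_tf+\dv(vf)=0$ starting from $f_j$. They keep their upper and lower bounds, and all finite linear relations among the $f_j$ and $\omega_0$.

(iii). A bounded sequence of Yudovich solutions with the same $M$ has a subsequence which converges weak-$*$, locally uniformly in time, to a Yudovich solution.

(iv). In a bounded domain, every Yudovich solution conserves $H$.
\end{pro}

\begin{proof}
Fix $h>0$. On $[kh,(k+1)h]$, transport $\omega$ and the $f_j$ by a smooth divergence free field, tangent to $\partial\Omega$, which is within distance $h$ of $v[\omega(kh)]$. On a disc, average this field over the symmetries of $\omega_0$. The transported functions keep their bounds, and their time derivatives are bounded in the dual of $C^1$. Along a sequence $h\to0$, they converge weak-$*$, locally uniformly in time. By \eqref{eq:cont} we can pass to the limit in the equations. This proves (i) and (ii), and (iii) follows in the same way.

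For (iv), note that $H=\max_\psi\int(\omega\psi-\frac1p|\nabla\psi|^p)\,dx$. Hence $H(t)-H(s)$ lies between the values at $s'=s$ and $s'=t$ of
\[
\int(\omega(t)-\omega(s))\psi(s')\,dx=\int_s^t\!\!\int\omega\,v\cdot\nabla\psi(s')\,dx\,dt'.
\]
This is $o(t-s)$, because $v$ is continuous and $v\cdot\nabla\psi=0$ at equal times.
\end{proof}

\begin{rmk}\label{rmk:support}
Let $f\ge0$ be as in (ii) and let $\zeta$ be smooth. The maximum of $\zeta$ on $\supp f(t)$ increases no faster than the largest value of $v\cdot\nabla\zeta$ at the maximum points. To see this, test the equation with $\chi(\zeta-\zeta_0-ct)$, where $\chi$ is nondecreasing and vanishes on $(-\infty,0]$.
\end{rmk}

\section{Global well-posedness for $1<p<2$}\label{sec:wp}

In this section, we first prove a Liouville theorem. We then use it to estimate the velocity near the stagnation points, and finally deduce uniqueness.

\subsection{Entire $p$-harmonic functions}

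Let $k_*$ be the positive root of $k^2+(p-2)k=4(p-1)$. If $1<p<2$, then $p<k_*<2$, and so
\[
1<\gamma_*:=\frac1{k_*-1}<\frac1{p-1}.
\]
This is the exponent of \cite{im89}, and the next lemma is their expansion carried out at infinity.

\begin{lmm}\label{lmm:liouville}
Let $1<p<2$ and $\gamma<\gamma_*$. If $\Delta_ph=0$ in $\R^2$ and $|\nabla h|\le C(1+|x|)^\gamma$, then $h$ is affine.
\end{lmm}

\begin{proof}
Suppose not. The map $\partial_1h-i\partial_2h$ is quasiregular \cite{bi87}. Hence it equals $P\circ\chi$, where $P$ is entire and $\chi$ is a quasiconformal homeomorphism of the plane, and $|\chi(x)|$ lies between two positive powers of $|x|$ for large $x$ \cite{aim09}. Thus $P$ is a polynomial of some degree $N\ge1$. For large $R$, $\nabla h$ is an $N$-sheeted covering of $\{|\xi|>R\}$ by a neighborhood of infinity. Let $X(\xi)$ be its inverse, where $\xi=\rho e^{i\vartheta}$ and $\vartheta\in\R/2\pi N\mathbb{Z}$. It grows at most like a power of $\rho$.

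The Legendre transform $h^*=\xi\cdot X-h(X)$ is in $W^{2,2}_{loc}$, with $\nabla h^*=X$ and $D^2h^*=(D^2h)^{-1}$ a.e. Therefore
\[
h^*_{\rho\rho}+(p-1)\big(\rho^{-1}h^*_\rho+\rho^{-2}h^*_{\vartheta\vartheta}\big)=0 .
\]
So $h^*$ is smooth and is a sum of modes $\rho^ke^{ij\vartheta/N}$, with $k^2+(p-2)k=(p-1)j^2/N^2$. Only finitely many modes have $k>0$. Since $|X|\to\infty$, the leading one has $k>1$, that is, $j>N$. Up to a constant factor and a shift of $\vartheta$,
\[
X=\rho^{k-1}e^{i\vartheta}\Big(k\cos\frac{j\vartheta}{N}-i\frac jN\sin\frac{j\vartheta}{N}+o(1)\Big).
\]
The simple closed curve $\vartheta\mapsto X$ thus has winding number $N-j$. Hence $j=N+1\le2N$ and $k\le k_*$. This gives $|\nabla h(x)|\ge c|x|^{\gamma_*}$ for large $x$, a contradiction.
\end{proof}

\subsection{Regularity of the velocity}

We call a function log-Lipschitz if it has the modulus of continuity $Cs(1+\log_+\frac1s)$. The following standard lemma holds for all $p>1$.

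\begin{lmm}\label{lmm:nondeg}
Let $u$ solve \eqref{eq:local} with $c\le|\nabla u|\le C$. Then $u$ is bounded in $W^{2,s}(B_1)$ for each $s<\infty$, and $\nabla u$ is log-Lipschitz in $B_1$, with constants depending only on these bounds and those on $\Lambda$ and $f$.
\end{lmm}

\begin{proof}
Difference quotients give $u\in W^{2,2}_{loc}$. Then $a_{ij}\partial_{ij}u$ is bounded, where $a_{ij}=\delta_{ij}+(p-2)\partial_iu\,\partial_ju/|\nabla u|^2$ is of class $C^\alpha$. The $W^{2,s}$ bound follows \cite[Chap. 9]{gt01}. Fix $x_0$ and make $a_{ij}(x_0)=\delta_{ij}$ by a linear change of variables. Then $\Delta u=f_1+f_2$, with $f_1$ bounded and $|f_2|\le C|x-x_0|^\alpha|D^2u|$. The Newtonian potential of $f_1$ has a log-Lipschitz gradient. By H\"older's inequality with $s>2/\alpha$, the gradient of the potential of $f_2$ differs from its value at $x_0$ by $O(|x-x_0|)$.
\end{proof}

\begin{pro}\label{pro:loglip}
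Let $1<p<2$. Then $v[\omega]$ is log-Lipschitz on $\overline\Omega$, with a constant depending only on $p$, $\Omega$, $M$ and $\|\omega\|_\infty$. If $0<\alpha<\min(1,\gamma_*-1)$, then $\|v[\omega]\|_{C^{1,\alpha}(\overline\Omega)}$ is bounded in terms of $p,\Omega,M,\alpha$ and $\|\omega\|_{C^\alpha}$.
\end{pro}

\begin{proof}
It suffices to consider \eqref{eq:local} with $\nabla u$ bounded. Fix $\gamma\in(1,\gamma_*)$. We claim that
\begin{gather}\label{eq:growth}
\sup_{B_r(x_0)}|\nabla u|\le C(|\nabla u(x_0)|+r^\gamma),\qquad x_0\in B_1,\ r\le1 .
\end{gather}
If not, there are solutions $u_j$ with uniformly bounded data, points $x_j$ and numbers $\lambda_j>|\nabla u_j(x_j)|$ such that
\[
S_j:=\max_{0\le r\le1}\frac{\sup_{B_r(x_j)}|\nabla u_j|}{\lambda_j+r^\gamma}\to\infty .
\]
Let the maximum be attained at $r_j$, and put $m_j=S_j(\lambda_j+r_j^\gamma)$. Then $r_j\to0$. The functions $\tilde u_j(x)=(u_j(x_j+r_jx)-u_j(x_j))/(r_jm_j)$ satisfy
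\[
\nabla\tilde u_j(0)\to0,\qquad\sup_{B_1}|\nabla\tilde u_j|=1,\qquad\sup_{B_R}|\nabla\tilde u_j|\le R^\gamma\quad(1\le R\le1/r_j).
\]
They solve \eqref{eq:local} with weights tending to a constant. The right hand sides are bounded by $Cr_jm_j^{1-p}\le CS_j^{1-p}$, since $\gamma(p-1)<1$. By the $C^{1,\alpha}$ estimate, a subsequence converges in $C^1_{loc}$ to a nonaffine function which contradicts Lemma \ref{lmm:liouville}. This proves \eqref{eq:growth}.

Now let $\lambda=|\nabla u(x_0)|$ and $\rho=c\lambda^{1/\gamma}\le\frac12$. If $\lambda>0$, then $\tilde u(x)=u(x_0+\rho x)/(\rho\lambda)$ has a bounded gradient in $B_1$ by \eqref{eq:growth}. Its right hand side is at most $C\rho\lambda^{1-p}\le C$. By the $C^{1,\alpha}$ estimate, $|\nabla\tilde u|\ge\frac12$ in a ball of fixed radius. Lemma \ref{lmm:nondeg} then gives
\[
|\nabla u(x)-\nabla u(x_0)|\le C\rho^{\gamma-1}|x-x_0|\log\frac{\rho}{|x-x_0|},\qquad|x-x_0|\le c'\rho .
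\]
For $|x-x_0|\ge c'\rho$, and also when $\lambda=0$, \eqref{eq:growth} bounds the left side by $C|x-x_0|^\gamma$. The first claim follows.

If $\omega\in C^\alpha$, take $\gamma>1+\alpha$ and apply the Schauder estimates to $\tilde u$, in the interior or up to the flat boundary. They give $|D^2u(x_0)|\le C\rho^{\gamma-1}$, and they bound the $C^\alpha$ seminorm of $D^2u$ within distance $c'\rho$ of $x_0$ by $C\rho^{\gamma-1-\alpha}\le C$. Where $\nabla u=0$, we have $D^2u=0$ by \eqref{eq:growth}. If the distance between two points exceeds $c'\rho$ for both of them, the first bound gives $|D^2u(x)-D^2u(x_0)|\le C|x-x_0|^{\gamma-1}$. The second claim follows.
\end{proof}

\subsection{Uniqueness and classical solutions}

\begin{lmm}\label{lmm:loeper}
Let $p>1$. Suppose two Yudovich solutions have uniformly log-Lipschitz velocities on $[0,T]$, and that $(A(v_1)-A(v_2))\cdot(v_1-v_2)\ge c|v_1-v_2|^2$. Then the vorticities are transported by the area-preserving flows of $v_1$ and $v_2$. If $d=\|\omega_1(0)-\omega_2(0)\|_{L^2}+|M_1-M_2|\le1$, then
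\begin{gather}\label{eq:stab}
\|v_1(t)-v_2(t)\|_{L^2}\le Cd^{\,\exp(-Ct)},\qquad t\le T .
\end{gather}
\end{lmm}

\begin{proof}
For log-Lipschitz fields, bounded weak solutions of the continuity equation are carried by the flow \cite{ab08}. This applies to the constant $1$ and to $\omega_j$, and gives the first claim. Let $X_j$ be the flows and $N=\|X_1-X_2\|_{L^2}$. Take $\varphi$ as in \eqref{eq:diff}, extended by zero outside a bounded domain. With the maximal function $\mathcal M$, we have $|\varphi(x)-\varphi(x')|\le C|x-x'|(\mathcal M\nabla\varphi(x)+\mathcal M\nabla\varphi(x'))$. Hence
\[
\int(\omega_1-\omega_2)\varphi=\int\omega_1(0)(\varphi\circ X_1-\varphi\circ X_2)+\int(\omega_1(0)-\omega_2(0))\,\varphi\circ X_2\le C(N+d)\|\nabla\varphi\|_{L^2}.
\]
By \eqref{eq:diff}, $\|v_1-v_2\|_{L^2}\le C(N+d)$. Jensen's inequality now gives
\[
N'\le CN\Big(1+\log_+\frac1N\Big)+C(N+d),\qquad N(0)=0,
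\]
and \eqref{eq:stab} follows from Osgood's lemma.
\end{proof}

We can now state the first main result.

\begin{thm}\label{thm:wp}
Let $1<p<2$. Every bounded $\omega_0$ (with mean zero and with a given $M$, if $\Omega=\T^2$) is the initial value of exactly one Yudovich solution. Its velocity is log-Lipschitz uniformly in time, its vorticity is transported by the flow, and \eqref{eq:stab} holds. If $\omega_0\in C^\alpha$ with $0<\alpha<\min(1,\gamma_*-1)$, then $\omega\in L^\infty_{loc}([0,\infty);C^\alpha)$ and $v\in L^\infty_{loc}([0,\infty);C^{1,\alpha})$. If $\omega_0\in C^1(\overline\Omega)$, then $\omega\in C^1(\overline\Omega\times[0,\infty))$.
\end{thm}

\begin{proof}
Existence is Proposition \ref{pro:exist}. The velocities are bounded and $p<2$, so \eqref{eq:mono} and Proposition \ref{pro:loglip} verify the hypotheses of Lemma \ref{lmm:loeper}. This gives uniqueness and stability.

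Let $\omega_0\in C^\alpha$. On $[0,T]$, the inverse flow is H\"older continuous with exponent $e^{-CT}$, so $\omega$ is H\"older continuous with some positive exponent. By Proposition \ref{pro:loglip}, $\nabla v$ is H\"older continuous in space, and by interpolation it is continuous in time. The flow and its inverse are thus $C^1$. The remaining claims follow from this and from Proposition \ref{pro:loglip}.
\end{proof}

\section{Finite time blowup for $p>2$}\label{sec:blowup}

In this section, $p>2$ and $\Omega=\T^2$, with coordinates $(x,y)$. We show that a solution stays smooth until it has a stagnation point, and that stagnation points do form near a shear flow.

\subsection{Solutions without stagnation points}

\begin{lmm}\label{lmm:smooth}
Let $v_0$ be smooth and nowhere zero. Let $T_*\in(0,\infty]$ be the first time at which the velocity of a corresponding Yudovich solution has a zero. Then $v$ is smooth on $\T^2\times[0,T_*)$, and all Yudovich solutions with these data agree up to time $T_*$.
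\end{lmm}

\begin{proof}
As long as two solutions have no zeros, Lemma \ref{lmm:nondeg} and \eqref{eq:mono} allow us to apply Lemma \ref{lmm:loeper}, so they agree. On $[0,T]$ with $T<T_*$, $\omega$ is H\"older continuous as in the proof of Theorem \ref{thm:wp}. The elliptic equation is uniformly elliptic with smooth nonlinearity. So $\omega\in C^{k,\alpha}$ implies $v\in C^{k+1,\alpha}$ by Schauder estimates, and this implies $\omega\in C^{k+1,\alpha}$ by transport. Time derivatives are obtained by differentiating the two equations.
\end{proof}

\subsection{The linearization at a shear flow}

Let $\bar v=(U(y),0)$ with $|U|^{p-2}U=\sin y$. This flow is steady, with $\bar\omega=-\cos y$ and $M=0$. Put
\[
\Lambda=|U|^{p-2}=|\sin y|^{\frac{p-2}{p-1}},\qquad L=-(p-1)\partial_y\Lambda\partial_y+\Lambda .
\]
Since $1/\Lambda$ is integrable, the energy space of $L$ on $\T$ embeds in $C(\T)$, and smooth functions are dense in it. The coefficients of $e^{ix}$ in the linearized vorticity and streamfunction satisfy
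\begin{gather}\label{eq:linshear}
\partial_t\hat w=-iU\hat w+i\hat\varphi\sin y,\qquad L\hat\varphi=\hat w .
\end{gather}
This is a linear ODE in $L^2(\T)$ with a bounded generator.

\begin{lmm}\label{lmm:shear}
There is a real $f\in C_c^\infty(0,\pi)$ such that the solution of \eqref{eq:linshear} with $\hat\varphi(\cdot,0)=f/2$ satisfies $\hat\varphi(0,t)\ne0$ for all small $t>0$.
\end{lmm}

\begin{proof}
Let $\mathcal G$ solve $L\mathcal G=\delta_0$ in the energy space, so that $\hat\varphi(0,t)=\int\mathcal G\hat w\,dy$. Since $(p-1)\Lambda U'=\cos y$, we have $L(U\mathcal G)=\mathcal G\sin y-2\mathcal G'\cos y$ on $(0,\pi)$. Hence
\[
\hat\varphi(0,0)=0,\qquad\partial_t\hat\varphi(0,0)=i\int f\,\mathcal G'\cos y\,dy .
\]
If $\mathcal G'$ vanished on $(0,\pi)$, then so would $\mathcal G$, by its equation. But $\mathcal G(0)=\langle L\mathcal G,\mathcal G\rangle>0$. So the integral is nonzero for some $f$.
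\end{proof}

\subsection{Formation of a singularity}

\begin{thm}\label{thm:blowup}
Let $p>2$ and $T>0$. Among the smooth divergence free fields on $\T^2$, there is a nonempty $C^1$-open set of nowhere vanishing data with the following property. The solution of \eqref{eq:pEuler} is smooth and unique on an interval $[0,T_*)$ with $T_*\le T$, and
\[
\lim_{t\to T_*}\|v(t)\|_{C^\alpha}=\infty,\qquad\forall\alpha>\frac1{p-1}.
\]
In particular, $\|\nabla v(t)\|_\infty\to\infty$.
\end{thm}

\begin{proof}
Take $f$ from Lemma \ref{lmm:shear} and $t_1\in(0,T]$ with $\hat\varphi(0,t_1)\ne0$. For small $\delta>0$, define the smooth function $U_\delta$ by $(U_\delta^2+\delta^4)^{(p-2)/2}U_\delta=\sin y$, and let
\[
v_0=(U_\delta(y),\delta^2)+\delta\nabla^\perp(f(y)\cos x).
\]
This field has no zeros, and
\begin{gather}\label{eq:data}
\|\omega_0-\bar\omega-\delta(Lf)\cos x\|_\infty+|M|\le C\delta^2 .
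\end{gather}
Both properties hold in a $C^1$-neighborhood of $v_0$. We show that, for small $\delta$, all data with these two properties blow up by time $t_1$.

Write $\omega=\bar\omega+\delta w$ and $v=\bar v+\delta u$, with $u=\bar u+\nabla^\perp\varphi$, and let $\mathcal E=\int\Lambda|u|^2$. Since $1/\Lambda$ is integrable, $|\bar u|+\|\varphi\|_{L^2}\le C\|u\|_{L^1}\le C\mathcal E^{1/2}$. By \eqref{eq:mono} and \eqref{eq:diff}, $\mathcal E^{1/2}\le C(\|w\|_{L^2}+\delta)$. Moreover,
\begin{gather}\label{eq:wshear}
\partial_tw+v\cdot\nabla w=-u_2\sin y,
\end{gather}
and $\sin^2y\le\Lambda$. Hence $\|w\|_{L^2}$ and $\mathcal E$ are bounded up to time $\min(T_*,t_1)$, uniformly in $\delta$. On this interval, $v\to\bar v$ uniformly as $\delta\to0$ by \eqref{eq:cont}, and then $\omega\to\bar\omega$ uniformly by \eqref{eq:wshear}.

Suppose $T_*>t_1$ along a sequence $\delta\to0$. Since $A$ is $C^1$ and $u$ is bounded in $L^1$,
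\[
\delta^{-1}(A(v)-A(\bar v))=\Lambda\big((p-1)u_1,u_2\big)+o(1)\quad\text{in }L^1 .
\]
Integrating the second component and using \eqref{eq:data}, we get $\bar u_2\to0$. Taking the curl and using \eqref{eq:wshear}, we see that the coefficients of $e^{ix}$ in $w$ and $\varphi$ converge weakly, at each time, to the solution of \eqref{eq:linshear}. For $\varphi$, the convergence holds in the energy space. Thus the coefficient of $e^{ix}$ in $\varphi(x,0,t_1)$ has a nonzero limit.

At time $t_1$, the streamfunction on $\R\times[-1,1]$ is
\[
\psi=\int_0^yU\,dy'+\delta(\varphi+\bar u_1y-\bar u_2x).
\]
Let $\ell(x)=\min_{|y|\le1}\psi(x,y)$. Since $v\to\bar v$, the minimum is attained at points $y_x$ which tend to $0$ uniformly. As $\int_0^yU\ge0$,
\[
0\le\psi(x,0)-\ell(x)\le\delta\int_{|y|\le|y_x|}|u_1|\,dy .
\]
By the bound on $\mathcal E$, the right side is $o(\delta)$ in $L^1(0,2\pi)$. A local minimum of $\ell$ would give a local minimum of $\psi$, and so a zero of $v$. Hence $\ell$ has no local minimum. Since $\ell(x+2\pi)-\ell(x)$ is the constant $-2\pi\delta\bar u_2$, it follows that $\ell$ is monotone, with oscillation $o(\delta)$ over a period. So $\varphi(x,0,t_1)$ differs from a constant by $o(1)$ in $L^1(0,2\pi)$, which is a contradiction.

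Therefore $T_*\le t_1$ for small $\delta$. The zero $x_*$ of $v(T_*)$ lies near a line $\sin y=0$, where $\omega$ is close to $1$ or to $-1$. By Stokes' theorem, $\max_{\partial B_r(x_*)}|v(T_*)|^{p-1}\ge r/4$ for small $r$. So $v(T_*)\notin C^\alpha$ for $\alpha>1/(p-1)$. Since $v(t)\to v(T_*)$ uniformly, the claim follows.
\end{proof}

\begin{rmk}
The open set contains trigonometric polynomials. Adding variables on which nothing depends gives analytic data which blow up on $\T^d$, for every $d\ge2$.
\end{rmk}

\section{Nonuniqueness for $p>2$}\label{sec:nonunique}

In this section, $p>2$ and $\Omega$ is a disc. The steady vortex consists of infinitely many thin rings and is defined in Section \ref{subsec:vortex}. We show in Section \ref{subsec:linear} that each ring is unstable. Sections \ref{subsec:elliptic} and \ref{subsec:ring} contain the nonlinear estimates. In Section \ref{subsec:relay}, we prove that a ring which breaks up sets off the next larger one. Section \ref{subsec:final} concludes the proof.

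\subsection{The steady vortex and the rescaled equations}\label{subsec:vortex}

Let $\kappa>0$ be small, and put $a=1-\kappa$ and $\beta=(p-1)a-1\in(0,p-2)$. For a large integer $m$, define $\e,\mu,D,K$ by
\[
\e=m^{-1/3},\qquad\mu=\frac{\sqrt{p-1}}m,\qquad\e=\Big(a+\frac1{p-1}\Big)\mu D,\qquad K=e^{\kappa\mu D}.
\]
Thus $D\asymp m^{2/3}$ and $\mu D\asymp\e$. Constants $C,c$ do not depend on $\kappa$, on $m$ or on the ring, and $o(1)$ refers to $m\to\infty$. All solutions below are invariant under rotation by $2\pi/m$. We replace the polar coordinates $(r,\vartheta)$ by
\[
x=m\vartheta\in\T,\qquad y=\mu^{-1}\log r,
\]
take $\Omega=\{y<D/2\}$, and write $\langle\cdot\rangle$ for the average in $x$.

Let $g\in C_c^\infty(-1,1)$ be even and nonnegative with $\int g=1$. It will be fixed in Lemma \ref{lmm:rayleigh}. Put
\[
G(y)=\int_0^y\sum_{j\in\mathbb Z}g(y'+jD)\,dy',\qquad V=\exp\Big(\e G-\frac{\mu y}{p-1}\Big).
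\]
The circular flow $Ve_\vartheta$ is steady. Its vorticity $r^{-1}\partial_r(rV^{p-1})$ is nonnegative and is supported in the rings $|y+nD|<1$, $n=0,1,\dots$ The shift $y\mapsto y+D$ multiplies $r$, $V$ and the vorticity by $e^{\mu D}$, $e^{a\mu D}$ and $e^{\beta\mu D}$. So the vorticity is smooth away from the center and belongs to $C^{\beta'}$ for all $\beta'<\beta$.

System \eqref{eq:pEuler} is invariant under $v(X,t)\mapsto\rho^{-a}v(\rho X,\rho^{1-a}t)$. For $\rho=e^{-n\mu D}$, this preserves $V$ and moves ring $n$ to $y=0$. We call the result the \emph{frame of ring $n$}. Its time variable is $K^n$ times the original one. Quantities measured in neighboring frames differ by factors $1+O(\e)$.

In each frame we write $\psi=-\mu\e\Phi$, divide the vorticity by $(p-1)\e/\mu$, and multiply the time by $m\e$. From now on $\omega$ and $t$ denote the rescaled quantities. With derivatives in $(x,y)$, System \eqref{eq:vort} becomes
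\begin{gather}\label{eq:scaled}
\dv\big(r^{2-p}\mathcal A(\e\nabla\Phi)\big)=\e r^2\omega,\qquad\partial_t(r^2\omega)+\partial_x(\Phi_y\omega)-\partial_y(\Phi_x\omega)=0,
\end{gather}
where
\[
\mathcal A(\xi)=\big((p-1)\xi_1^2+\xi_2^2\big)^{\frac{p-2}2}\Big(\xi_1,\frac{\xi_2}{p-1}\Big),\qquad D\mathcal A(0,1)=I .
\]
The circulation of $v_p$ around the circle at height $y$, divided by $2\pi$, is
\begin{gather}\label{eq:circ}
\Gamma(y)=(p-1)\big\langle r^{2-p}\mathcal A_2(\e\nabla\Phi)\big\rangle=(p-1)\e\int_{-\infty}^y\langle r^2\omega\rangle\,dy' .
\end{gather}
For the steady flow, $\e\bar\Phi_y=rV$, $\bar\Gamma=e^{(p-1)\e G}$ and $\bar\omega=r^{-2}\bar\Gamma G'$. We also put
\[
U=r^{-2}\bar\Phi_y=\e^{-1}e^{\e G-q\mu y},\qquad\Lambda=V^{p-2}.
\]
For $|y|\le3D$, the functions $r,V,\bar\Gamma,\Lambda$ are all $1+O(\e)$.

Let $\varphi=\Phi-\bar\Phi$ and $w=\omega-\bar\omega$. Then
\begin{gather}\label{eq:w}
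\partial_t(r^2w)+r^2Uw_x-\varphi_x\bar\omega'+\partial_x(\varphi_yw)-\partial_y(\varphi_xw)=0 .
\end{gather}
Where $|y|\le3D$ and $\e\nabla\varphi$ is small, Taylor's formula gives
\begin{gather}
\dv(\Lambda\nabla\varphi+R)=r^2w,\qquad|R|\le C\e|\nabla\varphi|^2,\label{eq:div}\\
|\Delta\varphi-w|\le C\e|w|+C\e|\nabla\varphi||D^2\varphi|+C(\mu+\e G')|\nabla\varphi| .\label{eq:nondiv}
\end{gather}

We only consider data with $0\le\omega_0\le2\bar\omega$ and $\langle\omega_0\rangle=\bar\omega$. By Proposition \ref{pro:exist} (ii), we follow the part $\omega_n$ of the vorticity which starts in ring $n$, and the part $\omega_{>n}$ which starts in all smaller rings. These functions are nonnegative and keep their masses and upper bounds. By ring $n$ at time $t$ we mean $\omega_n(t)$, and we put $w_n=\omega_n-\bar\omega_n$.

\subsection{Linear instability of a ring}\label{subsec:linear}

Let $G_0(y)=\int_0^yg$. As $m\to\infty$, we have $U-\e^{-1}\to G_0$, $\bar\omega\to g$ and $\Lambda\to1$ on $|y|\le2$, with all derivatives. The limiting linearized operator is that of the Euler equations on the cylinder:
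\[
\mathcal Lw=-G_0w_x+g'\,\mathcal K*w,\qquad\mathcal K*w=\partial_x\Delta^{-1}w,\qquad\mathcal K=\frac{\sin x}{4\pi(\cosh y-\cos x)}.
\]
We let it act on $L^4(\T\times(-2,2))$. For $\im z>0$, let $\chi$ solve Rayleigh's equation
\[
\chi''-\chi=\frac{g'\chi}{G_0-z},\qquad\chi=e^y\ \ (y\le-1),\qquad\chi=W_\infty(z)e^y+\widetilde W_\infty(z)e^{-y}\ \ (y\ge1).
\]

\begin{lmm}\label{lmm:rayleigh}
We can choose $g$ so that $W_\infty$ has a simple zero $z_\infty$, with $\sigma_\infty=\im z_\infty>0$, and the following holds. Let $h_\infty=\chi/(G_0-z_\infty)$, with $\chi$ taken at $z_\infty$. If $w$ is real and $\int wh_\infty e^{-ix}=0$, then $\|e^{t\mathcal L}w\|_{L^4}\le Ce^{0.4\sigma_\infty t}\|w\|_{L^4}$ for $t\ge0$.
\end{lmm}

\begin{proof}
For the indicator function of $[-\frac12,\frac12]$, the two jump conditions give Rayleigh's formula $W_\infty=(4z^2+e^{-2})/(4z^2-1)$, with the zero $i/(2e)$. Let $g$ be a smoothing of this indicator which is nonincreasing in $|y|$ and differs from it only within distance $d$ of $\pm\frac12$. The measures $g'dy$ have total variation $2$ and converge weakly as $d\to0$. By the Volterra equation for $\chi$, the functions $W_\infty$ converge locally uniformly in $\im z>0$, and tend to $1$ as $|z|\to\infty$ uniformly in $d$. By Hurwitz's theorem, for small $d$ there is exactly one zero $z_\infty$ with $\im z\ge1/(8e)$. It is simple and close to $i/(2e)$.

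An eigenfunction of $\mathcal L$ in the mode $e^{ikx}$, $k\ge1$, with eigenvalue $-ikz$ and $\im z>0$, has the form $g'\eta e^{ikx}$, where
\[
(G_0-z)\eta=-\frac1{2k}e^{-k|\cdot|}*(g'\eta).
\]
Multiply by $|g'|\bar\eta$, integrate, and take imaginary parts. Only pairs of points on opposite edges contribute, and Cauchy's inequality gives $k\im z\le\frac12e^{-k(1-2d)}$. For $k\ge2$ and small $d$, this is less than $0.39\sigma_\infty$. For $k=1$, the eigenvalues are given by the zeros of $W_\infty$, and $\eta$ is a multiple of $h_\infty$ at $z_\infty$. Differentiating the Wronskian of two solutions in $z$ yields
\[
\int g'h_\infty^2\,dy=2\widetilde W_\infty(z_\infty)W_\infty'(z_\infty)\ne0 .
\]
The conditions $\int wh_\infty e^{-ix}=\int w\bar h_\infty e^{ix}=0$ define an invariant subspace. By the above, it contains no eigenfunction with growth rate above $0.39\sigma_\infty$. Finally, $\mathcal L$ is a compact perturbation of the generator of a group of isometries. So its growth bound on this subspace is at most the larger of $0$ and the growth rates of the eigenfunctions there \cite[Sec. IV.2]{en00}.
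\end{proof}

We fix this $g$. For finite $m$ and $\im z>0$, consider
\begin{gather}\label{eq:ode}
(\Lambda\chi')'-\Lambda\chi=\frac{\bar\omega'\chi}{U-z}.
\end{gather}
Between the rings, its solutions are $e^{\nu_\pm y}$ with $\nu_\pm=\pm1+O(\mu)$. Let $\chi_z$ be the solution equal to $e^{\nu_+y}$ on $[1-D,-1]$, and write
\[
\chi_z=W(z)e^{\nu_+y}+\widetilde W(z)e^{\nu_-y}\ \text{ on }[1,D-1],\qquad h_z=\frac{\chi_z}{U-z}.
\]
Then $W(\e^{-1}+z)\to W_\infty(z)$ locally uniformly. So $W$ has a zero $z_*=\e^{-1}+z_\infty+o(1)$. We put
\[
\lambda=-iz_*,\qquad\sigma=\re\lambda=\sigma_\infty+o(1),\qquad\chi_*=\chi_{z_*},\qquad h_*=h_{z_*}.
\]
Since $\mu D\to0$, we have $|\chi_*|+|\chi_*'|\le Ce^{-|y|}$ for $|y|\le D-1$.

By scaling, $\chi_*(y-D)$ solves \eqref{eq:ode} with $z=z_*/K$. This is the eigenvalue of the next larger ring, and it is nearly resonant, since $|z_*/K-z_*|\le C\e^{-1}\kappa\mu D\le C\kappa$. By analyticity,
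\begin{gather}\label{eq:resonance}
|W(z)|+\|h_z-h_*\|_{L^\infty(-2,2)}\le C\kappa,\qquad|\widetilde W(z)|\le C,\qquad\text{for }z=z_*/K .
\end{gather}

\subsection{Elliptic estimates}\label{subsec:elliptic}

Let $Q_y=\T\times(y-1,y+1)$ and let $\|\cdot\|_y$ be the norm of $L^4(Q_y)$. For $y_-\le y\le y_+$ with $y_+-y_-\ge2$, we have
\begin{gather}\label{eq:green}
\|D^2u\|_y\le C\int_{y_-}^{y_+}e^{-|y-y'|}\|\Delta u\|_{y'}\,dy'+C\sum_\pm e^{-|y-y_\pm|}\|D^2u\|_{y_\pm}.
\end{gather}
Indeed, $\langle u\rangle''=\langle\Delta u\rangle$. For $u-\langle u\rangle$, we cut off in $Q_{y_\pm}$ and use the Poincar\'e and Calder\'on-Zygmund inequalities, together with the decay $e^{-|y|}$ of the Green function on the nonzero modes. Note also that $\|u_x\|_{L^\infty(Q_y)}\le C\|D^2u\|_y$. Near $\partial\Omega$, we apply these inequalities to the odd extensions of $\Phi$ and $\varphi$.

The next lemma does not require the solution to be close to the steady one.

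\begin{lmm}\label{lmm:coarse}
Suppose that, in some frame,
\begin{gather}\label{eq:bound}
0\le\omega\le C\max(1,r)^\beta .
\end{gather}
Let $|y_0|\le2D$ and $|\Gamma(y_0)-1|\le\e^{1/2}$. Then $\e\nabla\Phi=(0,1)+o(1)$ on $Q_{y_0}$, and $\|D^2\Phi\|_{y_0}\le C$. If $\partial\Omega$ lies above $y_0+D/4$, then
\[
\Phi_x=\mathcal K*\big(\omega1_{|y-y_0|\le\e^{-1/2}}\big)+o(1)\quad\text{on }Q_{y_0}.
\]
\end{lmm}

\begin{proof}
Let $|y_1-y_0|\le2\e^{-1/2}$, and let $r_1$ be the corresponding radius. By \eqref{eq:circ}, $\Gamma=1+o(1)$ near $y_1$. We first use Cartesian variables. There $\Psi=-\psi$ solves $\dv A(\nabla\Psi)=F$, with $|F|\le C\e m\max(1,r)^\beta$. Put
\[
f=\Psi-\langle\Psi\rangle,\qquad\xi=\nabla\langle\Psi\rangle,\qquad I=|\xi|^{p-2}|\nabla f|^2+|\nabla f|^p,\qquad\zeta=\min\Big(\frac r{r_1},\frac{r_1}r\Big)^{\eta m}.
\]
Test the equation with $\zeta f$. This function has zero angular mean, so $\int A(\xi)\cdot\nabla(\zeta f)=0$. By \eqref{eq:mono},
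\[
c\int\zeta I\le\int\zeta|F||f|+C\eta\int\zeta\,\frac{m|f|}r\big(|\xi|^{p-2}|\nabla f|+|\nabla f|^{p-1}\big).
\]
On each circle, $|\xi|$ and $\zeta$ are constant, and the symmetry gives $\|mf/r\|_{L^s}\le2\pi\|\nabla f\|_{L^s}$. So the last term is absorbed if $\eta$ is a small constant, and
\[
\int\zeta I\le C\int\zeta\,(r|F|/m)^q\le C\e^q/m .
\]
Thus $I$ has average $O(\e^q)$ on the annulus $|y-y_1|\le4$. On each circle of this annulus, $\langle A(\nabla\Psi)\cdot e_r\rangle=\Gamma/r=1+o(1)$, and therefore
\[
|A(\xi)\cdot e_r-1|\le o(1)+C\big(|\xi|^{\frac{p-2}2}\langle I\rangle^{1/2}+\langle I\rangle^{1/q}\big).
\]
By Young's inequality, $|\xi|^{p-1}\le C(1+\langle I\rangle^{1/q})$. It follows that the average of $|\nabla\Psi-e_r|^p$ on the annulus tends to zero. After rescaling discs of radius $1/m$ to unit size, the right hand side of the equation is $O(\e)$. So the $C^{1,\alpha}$ estimate gives $\nabla\Psi=e_r+o(1)$ uniformly.

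Hence $\e\nabla\Phi=(0,1)+o(1)$ for $|y-y_0|\le2\e^{-1/2}$. In this strip, $\|D^2\Phi\|_y\le C/\e$ by Lemma \ref{lmm:nondeg}. Since $\mu/\e\to0$, \eqref{eq:scaled} gives
\[
|\Delta\Phi-\omega|\le o(1)(1+|D^2\Phi|).
\]
Apply \eqref{eq:green} with $y_\pm=y_0\pm\e^{-1/2}$. The supremum $S$ of $e^{-|y-y_0|/2}\|D^2\Phi\|_y$ on $[y_-,y_+]$ satisfies $S\le C+o(1)S+C\e^{-1}e^{-\e^{-1/2}/2}$. So $S\le C$. The last claim follows by applying \eqref{eq:green} to $\Phi-\Delta^{-1}(\omega1_{|y-y_0|\le\e^{-1/2}})$.
\end{proof}

\begin{definition}
Ring $n$ is isolated in $[y_-,y_+]$ if the following hold in its frame. The bound \eqref{eq:bound} is satisfied. Ring $n$ is supported in $|y|\le2$, the smaller rings in $y\le y_--1$, and the larger rings in $y\ge y_++1$. Here $4-D\le y_-\le-D/4$, and $y_+=D-4$ if $n\ge1$, while $y_+=D/2-2$ if $n=0$.
\end{definition}

For an isolated ring we define, in its frame,
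\begin{gather*}
B=\Big(\int r^2w_n^4\Big)^{1/4},\qquad b=\int r^2w_nh_*e^{-ix},\\
P(y)=\|\nabla\varphi\|_y+\|D^2\varphi\|_y,\qquad X=e^{y_-}P(y_-)+e^{-y_+}P(y_+).
\end{gather*}
Thus $B$ is the size of the perturbation, $b$ is its unstable amplitude, and $X$ measures the influence of the other rings. Note that $|b|\le CB\le C$. Every ring keeps its mass, so $\Gamma=1+O(\e)$ on $[y_-,y_+]$, and $\Gamma=\bar\Gamma$ there outside $[-2,2]$. In particular, Lemma \ref{lmm:coarse} applies on this interval.

\begin{lmm}\label{lmm:fine}
For an isolated ring and $y\in[y_-,y_+]$, we have $P(y)\le C$ and
\begin{gather}\label{eq:envelope}
P(y)\le C\big(e^{-|y|}B+e^{y_--y}P(y_-)+e^{y-y_+}P(y_+)\big).
\end{gather}
For ring $0$, the last term can be omitted. Moreover,
\begin{gather}\label{eq:linear}
|\varphi_x-\mathcal K*w_n|\le C(\e B+X)\quad\text{for }|y|\le2 .
\end{gather}
\end{lmm}

\begin{proof}
By Lemma \ref{lmm:coarse}, $\e\nabla\varphi=o(1)$ and $\|D^2\varphi\|_y\le C$. By \eqref{eq:circ},
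\[
\Lambda\langle\varphi_y\rangle+\langle R_2\rangle=\int_{-\infty}^y\langle r^2w_n\rangle\,dy',
\]
and the right side is at most $CB1_{|y|\le2}$ in size. Since $|R|=o(1)|\nabla\varphi|$, Poincar\'e's inequality gives $P(y)\le C\|D^2\varphi\|_y+CB1_{|y|\le3}\le C$.

Let $Z(y)$ be the bracket in \eqref{eq:envelope}. By \eqref{eq:nondiv} and \eqref{eq:green},
\[
P(y)\le CZ(y)+C\int e^{-|y-y'|}k(y')P(y')\,dy',\qquad k=\e P+\mu+\e1_{|y|\le2}.
\]
Since $k\le C\e$, absorption proves \eqref{eq:envelope} with all the exponents halved. Hence $\int P\,dy\le C$ and $\int k\,dy\le C\e$. As $Z(y')\le e^{|y-y'|}Z(y)$, a second absorption gives $P\le CZ$. For ring $0$, run this argument for the odd extension on $[y_-,D-y_-]$. Finally, \eqref{eq:linear} follows from \eqref{eq:green} applied to $\varphi-\Delta^{-1}w_n$, using \eqref{eq:nondiv}, \eqref{eq:envelope} and $\int k\,dy\le C\e$.
\end{proof}

\subsection{Evolution of an isolated ring and of the smaller rings}\label{subsec:ring}

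\begin{lmm}\label{lmm:adjoint}
Let $J=[y_-,y_+]$ be the interval of an isolated ring, or the union of the intervals of two neighboring isolated rings. Let $\chi$ solve \eqref{eq:ode} on $J$ with $\im z\ge\sigma_\infty/2$. Put $h=\chi/(U-z)$, $|\chi|_1=|\chi|+|\chi'|$ and $\mathsf A=\int_{\T\times J}r^2whe^{-ix}$. Then
\[
|\mathsf A'+iz\mathsf A|\le C\int_J|\chi|_1P^2\,dy+C\sum_\pm|\chi|_1(y_\pm)P(y_\pm).
\]
\end{lmm}

\begin{proof}
Since $w$ vanishes near the ends of $J$, $\mathsf A$ does not depend on their exact position. Let $F=\chi e^{-ix}$, so that $\dv(\Lambda\nabla F)=\bar\omega'he^{-ix}$. Testing \eqref{eq:w} with $he^{-ix}$ gives
\[
\mathsf A'+iz\mathsf A=i\int\big(\varphi\dv(\Lambda\nabla F)-r^2wF\big)+\int w(\varphi_y\partial_x-\varphi_x\partial_y)(he^{-ix}).
\]
By \eqref{eq:div} and Green's formula, the first integral equals
\[
\int R\cdot\nabla F+\Big[\int_\T(\Lambda\varphi F_y-\Lambda F\varphi_y-FR_2)\,dx\Big]_{y_-}^{y_+}.
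\]
The mean $\langle\varphi\rangle$ does not contribute. To conclude, note that $\|w\|_y\le CP(y)$ by \eqref{eq:nondiv}, that $|h|+|h'|\le C|\chi|_1$, and that $|\chi|_1$ changes by a bounded factor on unit intervals.
\end{proof}

\begin{lmm}\label{lmm:ring}
Suppose a ring is isolated for $0\le t\le T$, where $y_-$ may depend on $t$. Then
\begin{gather}\label{eq:b}
|b'-\lambda b|\le C(B^2+X).
\end{gather}
There is a constant $\delta_0>0$ with the following property. If $B\le\delta_0$ and $|b|+X\le Z$ on $[0,T]$, where $e^{-\sigma t/2}Z(t)$ is nondecreasing, then
\begin{gather}\label{eq:B}
B(t)\le C\big(B(0)e^{\sigma t/2}+Z(t)\big).
\end{gather}
\end{lmm}

\begin{proof}
Inequality \eqref{eq:b} follows from Lemma \ref{lmm:adjoint} with $\chi=\chi_*$ and from Lemma \ref{lmm:fine}.

Near the ring, the velocity is bounded in $W^{1,4}$. So $w_n$ is a renormalized solution of \eqref{eq:w} \cite{dl89}, $B$ is continuous, and
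\begin{gather}\label{eq:Bprime}
B'\le C\sup_{|y|\le2}|\varphi_x|\le C(B+X).
\end{gather}
We claim that there are constants $\tau$, $\delta_0$ and $C_0$ such that, for large $m$ and $B(t)\le\delta_0$,
\begin{gather}\label{eq:step}
B(t+\tau)\le e^{0.45\sigma_\infty\tau}B(t)+C_0\Big(|b(t)|+\sup_{[t,t+\tau]}X\Big).
\end{gather}
Iterating \eqref{eq:step}, and using \eqref{eq:Bprime} between the steps, gives \eqref{eq:B}.

Fix $\tau$, and suppose that \eqref{eq:step} fails at $t=0$ along a sequence with $m\to\infty$, $\delta_0\to0$ and $C_0\to\infty$. By \eqref{eq:Bprime}, we then have $|b(0)|+\sup X=o(B(0))$ and $B\le C_\tau B(0)$ on $[0,\tau]$. Consider $w_n(x+t/\e,y,t)/B(0)$. By \eqref{eq:w} and \eqref{eq:linear}, a subsequence converges weakly in $L^4$, uniformly in time, to $e^{t\mathcal L}w^0$. Here $\|w^0\|_{L^4}\le1$ and $\int w^0h_\infty e^{-ix}=0$. Convolution with $\mathcal K$ is compact from $L^4$ to the continuous functions on $|y|\le2$. So \eqref{eq:Bprime}, \eqref{eq:linear} and Lemma \ref{lmm:rayleigh} give
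\[
\limsup\frac{B(\tau)}{B(0)}\le1+C\int_0^\tau e^{0.4\sigma_\infty t}\,dt,
\]
with $C$ independent of $\tau$. This is a contradiction if $\tau$ is large.
\end{proof}

The rings which have broken up are no longer close to a steady state. We only need to know that they spread slowly.

\begin{lmm}\label{lmm:confine}
In the frame of ring $n$, let $Y(t)$ be the larger of $-D$ and the maximum of $y$ on $\supp\omega_{>n}(t)$. Suppose that, for $0\le t\le T$, \eqref{eq:bound} holds, $Y\le-D/3$, and the other rings lie in $y\ge-2$. Then $Y(t)\le Y(0)+C+\sigma t/2$.
\end{lmm}

\begin{proof}
Let $f=\omega_{>n}$, so that $0\le f\le C$. Within any fixed distance of $Y(t)$, we have $\Gamma=1+O(\e)$. There, Lemma \ref{lmm:coarse} gives $\Phi_x=\mathcal K*f+o(1)$. In particular, $Y$ increases with bounded speed, by Remark \ref{rmk:support}.

Let $\tau$ be a large constant, fix $t_0$, and put $s=(y-Y(t_0))_+$ and $I_k=\int r^2fs^k$. On $[t_0,t_0+\tau]$, we have $s\le C\tau$ on $\supp f$, and so $\int_{s>0}f\le C\tau$. By \eqref{eq:scaled},
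\[
I_k'=-k\int f\,(\mathcal K*f)\,s^{k-1}+o(1).
\]
The kernel is odd and $\int|y\mathcal K|<\infty$. Symmetrizing the double integral gives
\[
I_k'\le C\int_{s>0}fs^{k-2}+o(1),\qquad k=2,4 .
\]
Hence $I_2\le C\tau^2$ and $I_4\le C\tau^3$. The mass of $f$ in $\{s\ge\tau^{7/8}\}$ is thus at most $C\tau^{-1/2}$. Since $\mathcal K\in L^{3/2}$ and $\mathcal K$ decays exponentially, $|\mathcal K*f|\le C\tau^{-1/6}$ where $s\ge2\tau^{7/8}$. By Remark \ref{rmk:support},
\[
Y(t_0+\tau)\le Y(t_0)+2\tau^{7/8}+C\tau^{5/6}\le Y(t_0)+\sigma\tau/2,
\]
if $\tau$ and then $m$ are large. We iterate this inequality.
\end{proof}

\subsection{Passing the instability to the next ring}\label{subsec:relay}

Put
\[
\theta=\tfrac14(1-K^{-1}),\qquad\varrho=e^{-(1-\theta)D}.
\]
For fixed $\kappa$, we have $\theta\to0$ and $\theta D\asymp m^{1/3}$. So $e^{-\theta D}$ is smaller than any power of $1/m$. We write $B_j,b_j,X_j$ for the quantities of ring $j$. Given $M_0\ge1$, we say that the solution is in \emph{state $n$} if
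\begin{itemize}
\item[(a)] $\omega_{>n}$ is supported in $y\le2-D$, in the frame of ring $n$;
\item[(b)] for $0\le i\le n$, ring $n-i$ is supported in $|y|\le1+\varrho^{(i+1)/2}$ in its own frame, and $B_{n-i}\le\varrho^{i+1}$;
\item[(c)] $|b_n|\ge M_0e^{-D}$.
\end{itemize}

\begin{pro}\label{pro:relay}
There are constants $\delta>0$ and $M_0$ such that the following holds for small $\kappa$ and $m\ge m_0(\kappa)$. Suppose $n\ge2$ and the solution is in state $n$ at time $0$. Then there is a time $T\in(0,D/\sigma]$, measured in the frame of ring $n$, at which the solution is in state $n-1$, ring $n$ is isolated, and $|b_n|\ge\delta/2$.
\end{pro}

\begin{proof}
The constants are chosen in the order $C_1$, $M_0$, $\delta$, $\kappa$, $m$, and $C$ is independent of all of them. Define $E$, $T$ and $F$ by
\[
E(t)=|b_n(0)|e^{\sigma t},\qquad E(T)=\delta,\qquad F(t)=e^{-(1-2\theta)\sigma(T-t)}.
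\]
By (b) and (c), $0<\sigma T\le D$. Hence, on $[0,T]$,
\begin{gather}\label{eq:F}
E\le\delta F,\qquad\varrho e^{\sigma t/2}\le e^{-\theta D}F .
\end{gather}
Let $[0,T']\subset[0,T]$ be the largest interval on which rings $0,\dots,n$ lie in $|y|\le2$ in their frames, $Y\le-D/3$, and
\begin{gather}\label{eq:boot}
B_n\le C_1(E+\varrho e^{\sigma t/2}),\qquad B_{n-i}\le\varrho^iF\quad(1\le i\le n).
\end{gather}
We take $2C_1\delta\le\min(1,\delta_0)$, so that $B_n\le\min(F,\delta_0)$. In Steps 1--3 we improve all these conditions strictly, which shows that $T'=T$.

\emph{Step 1: the interaction of the rings.}
The functions $\omega_{>n},\omega_n,\dots,\omega_0$ have disjoint supports and keep their upper bounds. Since $\beta>0$, \eqref{eq:bound} holds in the frame of each ring $j\le n$. Lemma \ref{lmm:confine} gives
\[
Y\le-D+C+\sigma t/2\le-D/2+C .
\]
So ring $n$ is isolated with $y_-=Y+4$, and the rings $j<n$ are isolated with $y_-=4-D$. Let $P_j=\sup_{|y|\le4}P$ in the frame of ring $j$. By Lemma \ref{lmm:fine}, $P_j\le C(B_j+X_j)$ and
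\begin{gather*}
X_n\le Ce^{-D}(e^{\sigma t/2}+P_{n-1}),\qquad X_0\le Ce^{-D}(P_1+B_0),\\
X_j\le Ce^{-D}(P_{j+1}+P_{j-1})\quad(0<j<n).
\end{gather*}
Thus $S=\max_i\varrho^{-i}P_{n-i}$ satisfies $S\le CF+Ce^{-\theta D}S$. We conclude that
\begin{gather}\label{eq:X}
P_{n-i}\le C\varrho^iF,\qquad X_n\le Ce^{-D}e^{\sigma t/2},\qquad X_{n-i}\le Ce^{-\theta D}\varrho^iF\quad(i\ge1).
\end{gather}

\emph{Step 2: ring $n$.}
By \eqref{eq:b}, \eqref{eq:boot}, \eqref{eq:X} and (c),
\[
|e^{-\lambda t}b_n(t)-b_n(0)|\le C\big(C_1^2\delta|b_n(0)|+C_1^2D\varrho^2+e^{-D}\big)\le\tfrac12|b_n(0)|,
\]
if $M_0$ is large and $C_1^2\delta$ is small. So $E/2\le|b_n|\le2E$. Now \eqref{eq:B} gives $B_n\le C(E+\varrho e^{\sigma t/2})$, and we take $C_1$ to be twice this constant. By Remark \ref{rmk:support}, the support of ring $n$ moves in $y$ by at most $C\int P_n\,dt\le CC_1\delta+o(1)\le\frac12$.

\emph{Step 3: the larger rings.}
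Let $j=n-i$ with $i\ge1$. The time of ring $j$ is $t/K^i$. So \eqref{eq:b} and \eqref{eq:X} give
\[
|b_j'-K^{-i}\lambda b_j|\le Ce^{-\theta D}\varrho^iF .
\]
We have $K^{-i}\sigma\le(1-4\theta)\sigma$, while $F$ grows at the rate $(1-2\theta)\sigma$. By (b) and \eqref{eq:F}, $B_j(0)\le e^{-\theta D}\varrho^iF(0)$. Hence $|b_j|\le C\theta^{-1}e^{-\theta D}\varrho^iF$, and \eqref{eq:B} gives $B_j\le\frac12\varrho^iF$. The support of ring $j$ moves by at most $C\varrho^i$, so it stays in $|y|\le1+\varrho^{i/2}$.

Therefore $T'=T$ and $|b_n(T)|\ge\delta/2$. Conditions (a) and (b) of state $n-1$ hold at time $T$.

\emph{Step 4: the amplitude of ring $n-1$.}
We apply Lemma \ref{lmm:adjoint} to rings $n$ and $n-1$ together, in the frame of ring $n$, with $J=[Y+4,2D-4]$, $z=z_*/K$ and $\chi=\chi_z$. For $y\ge1$,
\[
\chi_z(y)=W(z)e^{\nu_+D}\chi_*(y-D)+\chi^\sharp(y),
\]
where $\chi^\sharp$ solves \eqref{eq:ode} and equals $\widetilde W(z)e^{\nu_-y}$ on $[1,D-1]$. Thus $|\chi^\sharp|_1\le Ce^{|y-D|-D}$, and $|\chi_z|_1\le Ce^{D-|y-D|}$ on $J$. By \eqref{eq:resonance},
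\begin{gather}\label{eq:A}
|\mathsf A-b_n|\le C\kappa B_n+C\kappa e^D|b_{n-1}|+CB_{n-1}.
\end{gather}
In particular, $|\mathsf A(0)|\le C(\varrho+e^D\varrho^2)\le Ce^{-(1-2\theta)D}$. Inserting \eqref{eq:envelope} for both rings into Lemma \ref{lmm:adjoint}, and using \eqref{eq:X}, we obtain
\[
|\mathsf A'-K^{-1}\lambda\mathsf A|\le C\big(B_n^2+e^{-D}e^{\sigma t/2}+e^D\varrho^2F^2+\varrho^2\big).
\]
The point is that no term of the size of $B_n$ appears on the right. Since $K^{-1}\sigma=(1-4\theta)\sigma$ and $\sigma T\le D$,
\begin{align*}
|\mathsf A(T)|&\le e^{(1-4\theta)D}\big(|\mathsf A(0)|+Ce^{-D}\big)+C\int_0^Te^{\sigma(T-t)}\big(B_n^2+e^D\varrho^2F^2+\varrho^2\big)\,dt\\
&\le Ce^{-2\theta D}+CC_1^2\delta^2+CC_1^2De^D\varrho^2=CC_1^2\delta^2+o(1).
\end{align*}
At time $T$ we have $|b_n|\ge\delta/2$, $B_n\le2C_1\delta$ and $B_{n-1}\le\varrho$. So \eqref{eq:A} yields
\[
C\kappa e^D|b_{n-1}(T)|\ge\frac\delta2-CC_1^2\delta^2-CC_1\kappa\delta-o(1)\ge\frac\delta4 .
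\]
If $\kappa\le\delta/(4CM_0)$, this is condition (c) of state $n-1$.
\end{proof}

\subsection{Nonuniqueness of weak solutions}\label{subsec:final}

We are ready to prove the last main result.

\begin{thm}\label{thm:nonunique}
Let $p>2$, $0<\beta_0<p-2$, and let $\Omega$ be a disc. There is a nonnegative radial function $\omega_0\in C^{\beta_0}(\overline\Omega)$, smooth away from the center, which is the initial value of uncountably many Yudovich solutions of the unforced System \eqref{eq:vort}. All of them conserve $H$. One is steady, and the others fail to be radial at a sequence of times tending to zero.
\end{thm}

\begin{proof}
By scaling, the radius of the disc does not matter. Fix $\kappa$ and $m$ as in Proposition \ref{pro:relay}, with $\beta>\beta_0$, and let $\omega_0$ be the steady vorticity. For $N\ge2$, perturb only ring $N$, by putting in its frame
\[
w_N(0)=e^{-(1-\theta/2)D}g(y)\re\big(\bar h_*(y)e^{ix}\big).
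\]
This perturbation has zero mean in $x$ and is smaller than $\bar\omega$ in size. Both $B_N(0)$ and
\[
b_N(0)=\pi e^{-(1-\theta/2)D}\int r^2g|h_*|^2\,dy
\]
are comparable to $e^{-(1-\theta/2)D}$. So the data are in state $N$, if $m$ was taken large enough. In the original variables, they converge uniformly to $\omega_0$ as $N\to\infty$, because $\beta>0$.

Let $\omega^N$ be the solution given by Proposition \ref{pro:exist}, and apply Proposition \ref{pro:relay} for $n=N,N-1,\dots,2$. In the original time, we obtain
\[
t_n^N\le\tau_n:=\frac D{\sigma m\e}\sum_{j\ge n}K^{-j}
\]
such that $|b_n|\ge\delta/2$ at time $t_n^N$. At that time, $b_n$ is the value at $\omega^N$ of the functional
\[
\ell_n(\omega)=\int_{|y|\le2}r^2\omega\,h_*e^{-ix},
\]
computed in the frame of ring $n$. This functional is weak-$*$ continuous, does not depend on $N$, and vanishes on radial functions.

By Proposition \ref{pro:exist} (iii), along a subsequence $\omega^N$ converges to a Yudovich solution $\omega$ with initial value $\omega_0$, and $t_n^N\to t_n\le\tau_n$ for every $n$. Then $|\ell_n(\omega(t_n))|\ge\delta/2$. So $\omega(t_n)$ is not radial, and $t_n\to0$ because $K>1$. Rotating $\omega$ by an angle in $[0,2\pi/m)$ keeps the initial value and changes the phase of $\ell_2(\omega(t_2))$. This gives uncountably many solutions. They conserve $H$ by Proposition \ref{pro:exist} (iv).
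\end{proof}

Together with Theorem \ref{thm:wp} and \cite{yudovich63}, this shows that solutions of the 2D $p$-Euler equations with bounded vorticity are unique for all data if and only if $p\le2$.

\begin{rmk}
Two questions remain open for $p>2$. We do not know whether the smooth solutions of Theorem \ref{thm:blowup} can lose uniqueness after the blowup time. Nor do we know whether the nonsteady solutions of Theorem \ref{thm:nonunique}, which are weak limits of rearrangements, keep the distribution function of $\omega_0$.
\end{rmk}

\end{document}
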